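# Composition operators on $Q_p$: a critical exponent and a universality theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Zhou characterized bounded and compact composition operators on $Q_p$ by a dyadic capacity. We prove that, for every symbol $\varphi$ and all exponents $q$ with at most one exception, the capacity can be removed from the compactness criterion: $C_\varphi:Q_p\to Q_q$ is compact exactly when $\varphi\in Q_q$ and $\varphi^n\to0$ in $Q_q$. The exception is unavoidable. For $0<q<1$, every nondegenerate supremum of weighted Dirichlet seminorms equals the $Q_q$ seminorm of $f\circ\varphi$ for some $\varphi$. In particular, unlike BMOA, $Q_q$ admits weakly compact composition operators that are not compact. We also estimate the essential norm and characterize weak compactness without excluding any exponent.

## 1. Introduction

Let $dA$ and $m$ be normalized area measure on $\mathbb D$ and normalized length on $\mathbb T$. Write $|I|=m(I)$ and $\sigma_a(z)=(a-z)/(1-\bar az)$. For $q>0$ and measurable $G$, put
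$$[G]_{q,a}^2=\int_{\mathbb D}|G|^2(1-|\sigma_a|^2)^q\,dA,\qquad [G]_q=\sup_{a\in\mathbb D}[G]_{q,a}.$$
For $f\in H(\mathbb D)$, put
$$\|f\|_q=[f']_q,\qquad \|f\|_{D_q}=[f']_{q,0},\qquad \|f\|_{\mathcal B}=\sup_z(1-|z|^2)|f'(z)|.$$
These seminorms define $Q_q$, the Hilbert space $D_q$, and the Bloch space $\mathcal B$. One has $Q_1=\mathrm{BMOA}$ and $Q_q=\mathcal B$ for $q>1$. We work modulo constants, which does not affect boundedness, compactness or weak compactness. Throughout, $\varphi$ is an analytic self-map of $\mathbb D$ and $C_\varphi f=f\circ\varphi$.

### Previous results

The letters $I,J$ denote dyadic arcs unless stated otherwise. Let
$$S_I=\{r\xi:\xi\in I,\ 1-|I|\le r<1\},\qquad T_I=\{z\in S_I:|z|<1-|I|/2\}.$$
For a nonnegative sequence $h=(h(I))$, define
$$\operatorname{Cap}_p(h)=\inf\Big\{\sum_J\lambda_J|J|^p:\ \lambda_J\ge0,\ \sum_{J\supseteq I}\lambda_J\ge h(I)\text{ for all }I\Big\}.$$
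Let $\mu_a$ be the image of $|\varphi'|^2(1-|\sigma_a|^2)^q\,dA$ under $\varphi$, and set $h_a(I)=|I|^{-p-2}\mu_a(T_I)$.

For $0<p=q\le1$, Hu and Zhou [HZ] proved that $\|C_\varphi\|^2\simeq\sup_a\operatorname{Cap}_p(h_a)$, using the equivalent Green function seminorm. They also showed that a vanishing version of this condition characterizes compactness. Hu, Luo, Xiao and Zhou [HLXZ] extended both criteria to $p\ne q$ and to $Q_K$ spaces. Cao, Jiang and Li [CJL] treated weighted composition operators and evaluated $\operatorname{Cap}_1$ as a maximal integral. For $p<1$, all these criteria involve the capacity.

Much simpler criteria hold on BMOA. There compactness is equivalent to $\|\varphi^n\|_1\to0$, by Wulan, Zheng and Zhu [WZZ]. It is also equivalent to $\|\sigma_b\circ\varphi\|_1\to0$ as $|b|\to1$, and to weak compactness, by Laitila, Nieminen, Saksman and Tylli [LNST]. Weak compactness and compactness also coincide for $C_\varphi:\mathcal B\to Q_q$ [CDV].

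These results do not decide whether the capacity is needed for $p<1$, or whether the BMOA equivalences persist.

### New results

For $p,q>0$, consider the following conditions. Each is understood to include $\varphi\in Q_q$. Write $\varphi^*=|\varphi'|/(1-|\varphi|^2)$.

- $(\mathrm C_{p,q})$: $C_\varphi:Q_p\to Q_q$ is compact.
- $(\mathrm W_{p,q})$: $C_\varphi:Q_p\to Q_q$ is weakly compact.
- $(\mathrm P_q)$: $\|\varphi^n\|_q\to0$ as $n\to\infty$.
- $(\mathrm M_q)$: $\|\sigma_b\circ\varphi\|_q\to0$ as $|b|\to1$.
- $(\mathrm H_q)$: $[\mathbf 1_{\{|\varphi|>R\}}\varphi^*]_q\to0$ as $R\to1$.

**Theorem A (critical exponent).** *For every $\varphi$ there is $q_*\in[0,\infty]$ such that, for every $p>0$, all five conditions hold if $q>q_*$ and all five fail if $q<q_*$.*

*If $C_\varphi$ is compact on $\mathcal B$ and $q\ne q_*$, they are also equivalent to boundedness of $C_\varphi:Q_p\to Q_q$, and to $\sup_b\|\sigma_b\circ\varphi\|_q<\infty$.*

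For example, weak compactness on one space $Q_s$ forces compactness from $\mathcal B$ into every $Q_q$ with $q>s$.

For a family $\mathcal M$ of locally finite positive Borel measures on $\mathbb D$, put
$$\|f\|_{\mathcal M}=\sup_{\mu\in\mathcal M}\|f'\|_{L^2(\mu)}\in[0,\infty].$$
Call $\mathcal M$ *nondegenerate* if $\max_{|w|\le r}|f'(w)|\le C_r\|f\|_{\mathcal M}$ for all $r<1$ and $f\in H(\mathbb D)$. This holds whenever $\mathcal M$ contains one of the measures $A_s=(1-|w|^2)^s\,dA$.

**Theorem B (universality).** *Let $0<q<1$ and let $\mathcal M$ be nondegenerate. There is a self-map $\varphi$, with $\varphi(0)=0$ and $|\varphi'(0)|\le1/2$, such that*
$$\|f\circ\varphi\|_q=\|f\|_{\mathcal M}\qquad\text{for every }f\in H(\mathbb D).$$

This fails for $q\ge1$, where every $C_\varphi$ is bounded on $Q_q$.

Hu and Zhou reduce boundedness of $C_\varphi$ to trace inequalities $\|f'\|_{L^2(\mu)}\lesssim\|f\|_p$. Theorem B with $\mathcal M=\{\mu,A_p\}$ gives the converse: every such inequality is equivalent to the boundedness of some $C_\varphi:Q_p\to Q_q$. Theorem B also shows that the exception in Theorem A can occur at every $q\in(0,1)$.

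**Corollary C.** *Let $0<q<1$. Each of the following holds for some self-map $\varphi\in Q_q$.*

1. *$C_\varphi$ is weakly compact but not compact on $Q_q$.*
2. *$(\mathrm P_q)$ and $(\mathrm M_q)$ hold, but $C_\varphi$ is unbounded on $Q_q$.*
3. *$(\mathrm P_q)$ and $(\mathrm M_q)$ hold, and $C_\varphi$ is bounded but not weakly compact on $Q_q$.*
4. *$C_\varphi$ is compact on $Q_q$, but $\|\varphi^n\|_q\to\infty$.*
5. *For a prescribed $p>0$, $C_\varphi$ embeds $Q_p$ isometrically in $Q_q$, and $\varphi$ is not an automorphism.*

The last theorem has no exceptional exponent. Let
$$\mathcal H^p(E)=\inf\Big\{\sum_j|J_j|^p:E\subseteq\bigcup_jJ_j\Big\}$$
be dyadic Hausdorff content. Put $N_a^\delta(\xi)=\sup\{h_a(I):\xi\in I,\ |I|\le\delta\}$ and $N_a=N_a^1$.

**Theorem D.** *Let $0<p\le1$ and $q>0$, and consider $C_\varphi:Q_p\to Q_q$.*

*(a) One has $\displaystyle\|C_\varphi\|^2\simeq\sup_a\int_0^\infty\mathcal H^p\{N_a>t\}\,dt$.*

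*(b) If $C_\varphi$ is bounded, its essential norm satisfies*
$$\|C_\varphi\|_e^2\simeq\lim_{\delta\to0}\sup_a\int_0^\infty\mathcal H^p\{N_a^\delta>t\}\,dt.$$

*(c) A bounded $C_\varphi$ is weakly compact if and only if*
$$\lim_{L\to\infty}\sup_a\int_L^\infty\mathcal H^p\{N_a>t\}\,dt=0.$$

*(d) If $0<s<p<1$, then $\|C_\varphi\|_{Q_p\to Q_p}\lesssim\|C_\varphi\|_{Q_s\to Q_s}^{(1-p)/(1-s)}$, and the exponent is sharp.*

Part (a) is a closed form of the known boundedness criterion. Part (b) makes the known compactness criterion quantitative. To my knowledge, Theorems A and B, Corollary C and parts (b)–(d) are new.

## 2. Preliminaries

We use the following standard facts; see [X].

- One has $[G]_q\le\|G\|_{L^2(dA)}$. If $G\in L^2(dA)$, then $[G]_{q,a}\to0$ as $|a|\to1$.
- For an automorphism $\tau$, one has $[(G\circ\tau)\tau']_{q,a}=[G]_{q,\tau(a)}$.
- The seminorm $\|f\|_q$ decreases with $q$, dominates a multiple of $\|f\|_{\mathcal B}$, and is lower semicontinuous under locally uniform convergence.
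- The dilations $f\mapsto f(\rho\,\cdot)$ are contractions on $Q_q$ and $D_q$, being averages of rotations.

The Carleson box description is
$$[G]_q^2\simeq\sup_I|I|^{-q}\int_{S_I}|G|^2\,dA_q.\tag{2.1}$$
Together with the submean inequality, it gives
$$\sum_{J\subseteq I}|J|^{q+2}\sup_{T_J}|f'|^2\lesssim\|f\|_q^2|I|^q,\qquad \sum_J|J|^{q+2}\sup_{T_J}|f'|^2\lesssim\|f\|_{D_q}^2.\tag{2.2}$$

The next lemma is in the spirit of Perfekt [P]. Its gliding hump argument is due to Leĭbov; see [LNST].

**Lemma 1.** *A bounded $C_\varphi:Q_p\to Q_q$ is weakly compact if and only if, for every $\varepsilon>0$, there is $L$ such that*
$$\|f\circ\varphi\|_q^2\le L\|f\|_{D_p}^2+\varepsilon\|f\|_p^2\qquad(f\in Q_p).\tag{2.3}$$

*Proof.* Suppose (2.3) fails for some $\varepsilon$ and every $L$. Then there are $f_n$ with $\|f_n\|_p\le1$, $\|f_n\|_{D_p}\to0$ and $\|f_n\circ\varphi\|_q^2>\varepsilon$. By dilation and lower semicontinuity, we may assume that each $f_n'$ is bounded.

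Now $[f_n']_{p,a}\to0$ as $|a|\to1$ for each $n$, and $[f_n']_{p,a}\to0$ as $n\to\infty$ locally uniformly in $a$. After passing to a subsequence, for each $a$ we have $[f_n']_{p,a}\le2^{-n}$ for all but at most one $n$. Thus $(c_n)\mapsto\sum c_nf_n$ is bounded from $c_0$ to $Q_p$. Its composition with $C_\varphi$ is not compact. Weakly compact operators on $c_0$ are compact, so $C_\varphi$ is not weakly compact.

Conversely, assume (2.3). A sequence in the unit ball of $Q_p$ has a subsequence $f_n$ converging weakly in $D_p$ to some $f$, and $\|f\|_p\le1$. By Mazur's lemma, every subsequence of $(f_n-f)$ has convex combinations tending to zero in $D_p$. By (2.3), their images tend to zero in $Q_q$. Hence $C_\varphi(f_n-f)\to0$ weakly, and the Eberlein–Šmulian theorem applies. ∎

## 3. Proof of Theorem A

Splitting the integral at $1-|\sigma_a|^2=\delta$ gives, for $0<s<t$ and $0<\delta<1$,
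$$[G]_t^2\le\delta^{t-s}[G]_s^2+\delta^{-1}\sup_z(1-|z|^2)^2|G(z)|^2.\tag{3.1}$$

**Proposition 2.** *Suppose that $\sup_b\|\sigma_b\circ\varphi\|_s<\infty$ and that $\|\sigma_b\circ\varphi\|_{\mathcal B}\to0$ as $|b|\to1$. Then $(\mathrm H_q)$ holds for every $q>s$.*

*Proof.* By (3.1), after increasing $s$ slightly we may assume $(\mathrm M_s)$. Fix $t\in(s,q)$. It suffices to prove
$$[\varphi^*]_t<\infty.\tag{3.2}$$
Indeed, $(1-|z|^2)\varphi^*(z)\le\|\sigma_{\varphi(z)}\circ\varphi\|_{\mathcal B}$ tends to zero as $|\varphi(z)|\to1$. So (3.1), with exponents $t<q$ and $G=\mathbf 1_{\{|\varphi|>R\}}\varphi^*$, gives $(\mathrm H_q)$.

*Step 1: bad arcs.* Put $\alpha=(t-s)/2$. Given $g\in Q_s$, an arc $I$ and $\eta>0$, call $J\subseteq I$ *bad* if
$$\operatorname{diam}g(\overline{T_J})>\eta(1-2^{-\alpha})(|J|/|I|)^\alpha.$$
Since $\operatorname{diam}g(\overline{T_J})\lesssim|J|\sup_{T_J}|g'|$, estimate (2.2) gives
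$$\sum_{J\text{ bad}}|J|^t\le C_0\eta^{-2}\|g\|_s^2|I|^t,\tag{3.3}$$
with $C_0=C_0(s,t)\ge1$.

For dyadic $J\subseteq K\subseteq I$, let $[J,K]$ be the chain of dyadic arcs between them, both ends included. Closures of consecutive boxes in a chain intersect. Summing a geometric series, we obtain:
$$\text{if $[J,K]$ has no bad arc, then }\operatorname{diam}g\Big(\bigcup_{J'\in[J,K]}\overline{T_{J'}}\Big)\le\eta.\tag{3.4}$$

*Step 2: chains on which $|\varphi|$ stays large.* Choose $r<1$ such that $\|\sigma_b\circ\varphi\|_s^2\le1/(8C_0)$ for $|b|\ge r$. Call $J$ *outer* if $\max_{\overline{T_J}}|\varphi|\ge r$. Let $\mathcal O(I)$ be the set of $J\subseteq I$ for which every arc of $[J,I]$ is outer. Put $e(J)=\int_{T_J}(\varphi^*)^2\,dA_t$. We claim that
$$\sum_{J\in\mathcal O(I)}e(J)\le2C_1|I|^t,\tag{3.5}$$
with $C_1$ independent of $I$.

We may assume that $I$ is outer. Choose $z_I\in\overline{T_I}$ with $|\varphi(z_I)|\ge r$. Apply Step 1 with $g=\sigma_{\varphi(z_I)}\circ\varphi$ and $\eta=1/2$. The sum in (3.3) is at most $|I|^t/2$. In particular, $I$ is not bad.

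If $[J,I]$ has no bad arc, then $|g|\le1/2$ on $T_J$, by (3.4) and $g(z_I)=0$. On that box,
$$\varphi^*=\frac{|g'|}{1-|g|^2}\le\frac43|g'|.$$
By (2.1), these arcs contribute at most $C_1|I|^t$. Every other $J\in\mathcal O(I)$ belongs to $\mathcal O(K)$ for a maximal bad arc $K\subsetneq I$. Induction on $n$ now proves (3.5) for the sum restricted to $|J|>2^{-n}|I|$, because
$$C_1|I|^t+2C_1\sum_{K\text{ bad}}|K|^t\le2C_1|I|^t.$$
Let $n\to\infty$.

*Step 3: all arcs.* Fix any $I$. Apply Step 1 with $g=\varphi$ and $\eta=(1-r)/2$. Let $\mathcal R$ consist of $I$, all bad arcs, and their children. By (3.3), $\sum_{K\in\mathcal R}|K|^t\le C_\varphi|I|^t$.

The arcs $J\subseteq I$ with $|\varphi|\le(1+r)/2$ on $T_J$ contribute at most $C_\varphi|I|^t$ to $\sum e(J)$, since $\varphi\in Q_t$.

Let $J\subseteq I$ be any other arc, and let $K$ be the smallest member of $\mathcal R$ containing it. If $K=J$, then $J\in\mathcal O(K)$. If $K\ne J$, minimality shows that $[J,K]$ has no bad arc. Then (3.4) gives $|\varphi|>r$ on all its boxes, and again $J\in\mathcal O(K)$.

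Summing (3.5) over $\mathcal R$ gives $\sum_{J\subseteq I}e(J)\le C_\varphi'|I|^t$. By (2.1), this is (3.2). ∎

*Proof of Theorem A.* For $f\in\mathcal B$,
$$\|f\circ\varphi\|_q\le\|\varphi\|_q\max_{|w|\le R}|f'(w)|+\|f\|_{\mathcal B}\,[\mathbf 1_{\{|\varphi|>R\}}\varphi^*]_q.$$
Thus $(\mathrm H_q)$ implies $(\mathrm C_{p,q})$ by Montel's theorem. It also implies $(\mathrm P_q)$, because $\sup_n\|z^n\|_{\mathcal B}<\infty$.

Clearly $(\mathrm C_{p,q})$ implies $(\mathrm W_{p,q})$. The latter implies $(\mathrm M_q)$ by Lemma 1, since $\|\sigma_b\|_p$ is constant and $\|\sigma_b\|_{D_p}\to0$. As in [WZZ], $(\mathrm P_q)$ implies $(\mathrm M_q)$, because
$$\|\sigma_b\circ\varphi\|_q\le(1-|b|^2)\sum_{n\ge1}|b|^{n-1}\|\varphi^n\|_q.$$

So $(\mathrm H_q)$ is the strongest of the five conditions and $(\mathrm M_q)$ is the weakest. By Proposition 2, $(\mathrm M_s)$ implies $(\mathrm H_q)$ for all $q>s$. Take $q_*=\inf\{s>0:(\mathrm M_s)\text{ holds}\}$, with $\inf\varnothing=\infty$.

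Finally, suppose $C_\varphi$ is compact on $\mathcal B$, so that $\|\sigma_b\circ\varphi\|_{\mathcal B}\to0$. Boundedness of $C_\varphi:Q_p\to Q_q$ implies $\sup_b\|\sigma_b\circ\varphi\|_q<\infty$. This implies $q\ge q_*$ by Proposition 2, which proves the last assertion. ∎

## 4. Proof of Theorem B

Fix $0<q<1$. We first build a function of small $Q_q$ seminorm that takes prescribed values on Cantor sets. A rapid oscillation of small amplitude then deposits prescribed energy near those values. Finally, we join countably many such blocks.

### 4.1. Three lemmas

Call a probability measure $\nu$ on $\mathbb T$ *$q$-regular* if $\nu(B(\xi,t))\simeq t^q$ for $\xi\in\operatorname{supp}\nu$ and $0<t\le1$.

**Lemma 3.** *Given $k\in\mathbb N$ and $\eta>0$, there are $q$-regular measures $\nu_1,\dots,\nu_k$, with pairwise disjoint supports avoiding $\pm1$, such that*
$$\sup_a\int|\sigma_a'|^q\,d\nu_j\le1+\eta.\tag{4.1}$$

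*Proof.* Take self-similar Cantor probability measures of dimension $q$ in $k$ disjoint closed subintervals of $(0,1)$. For even $M$, let $\nu_j$ be the average of the images of the $j$th measure under the maps $x\mapsto e^{2\pi i(x+l)/M}$, $0\le l<M$. These measures are $q$-regular and have the required supports.

Every arc $\Gamma$ satisfies $\nu_j(\Gamma)\le2|\Gamma|+CM^{q-1}|\Gamma|^q$, with $C$ independent of $M$. To see this, treat $|\Gamma|\ge1/M$ and $|\Gamma|<1/M$ separately.

Let $\delta=1-|a|<1$, and let $\Gamma_n$ be the arc centered at $a/|a|$ of length $\min(1,2^n\delta)$. On $\mathbb T$ we have $|\sigma_a'|^q\lesssim\sum_{n\ge0}(4^n\delta)^{-q}\mathbf 1_{\Gamma_n}$. Hence
$$\int|\sigma_a'|^q\,d\nu_j\lesssim M^{q-1}+\sum_{n\ge0}2^{-nq}\min(1,2^n\delta)^{1-q}.$$
So the integral is at most $1$ when $\delta\le\delta_0$ and $M\ge M_0$, for suitable $\delta_0$ and $M_0$.

As $M\to\infty$, $\nu_j\to m$ weakly. For $|a|\le1-\delta_0$, the integral therefore converges uniformly to $\int|\sigma_a'|^q\,dm$, which is at most $1$ by Jensen's inequality. Take $M$ large. ∎

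The same computation for $m$ shows that
$$\int|\sigma_a'|^q\,dm\to0\qquad(|a|\to1).\tag{4.2}$$

The next lemma adapts the classical construction of peak functions from potentials.

**Lemma 4.** *Let $K$ be the support of a $q$-regular measure $\nu$. There are functions $u_\rho$, holomorphic near $\overline{\mathbb D}$, with $|u_\rho|\le1$ on $\overline{\mathbb D}$, such that as $\rho\to1$:*

- *$\|u_\rho\|_q\to0$;*
- *$u_\rho\to1$ uniformly on $K$;*
- *$u_\rho\to0$ uniformly on compact subsets of $\overline{\mathbb D}\setminus K$.*

*Proof.* Put
$$L=\log\frac e{1-\rho},\qquad H(z)=\int(1-\rho\bar\xi z)^{-q}\,d\nu(\xi).$$
The integrand has argument at most $q\pi/2$ in absolute value. Hence $\operatorname{Re}H>0$, and the lower bound for $\nu$ gives $\operatorname{Re}H\gtrsim L$ on $K$. Also $|H(z)|\lesssim\operatorname{dist}(z,K)^{-q}$.

The upper bound for $\nu$ gives $\int|1-\rho\bar\xi z|^{-q-1}d\nu(\xi)\lesssim(1-|z|)^{-1}$. Applying this to one factor of $|H'|^2$, we get
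$$\int_{S_I}|H'|^2\,dA_q\lesssim\int\!\!\int_{S_I}\frac{(1-|z|)^{q-1}}{|1-\rho\bar\xi z|^{q+1}}\,dA(z)\,d\nu(\xi).$$
The inner integral is always at most $C\int_0^1(1-r)^{q-1}(1-\rho r)^{-q}dr\lesssim L$. For $\xi\notin3I$, it is at most $C|I|^{q+1}\operatorname{dist}(\xi,I)^{-q-1}$. Integrating against $\nu$ gives $O(L|I|^q)$ from $3I$ and $O(|I|^q)$ from its complement. Thus $\|H\|_q\lesssim L^{1/2}$.

Set $u_\rho=H/(H+L^{3/4})$. Then $|u_\rho|\le\min(1,L^{-3/4}|H|)$ and $|u_\rho'|\le L^{-3/4}|H'|$. On $K$ we have $|1-u_\rho|\lesssim L^{-1/4}$. ∎

Put $e_N=z^N/\|z^N\|_{D_q}$. Since $\|z^N\|_{D_q}^2\simeq N^{1-q}$ and $q<1$, we have $\|e_N\|_\infty\to0$.

**Lemma 5.** *One has $\|e_N\|_q=1$. Uniformly for $G$ in a bounded equicontinuous subset of $C(\overline{\mathbb D})$,*
$$[Ge_N']_q^2\longrightarrow\sup_a\int_{\mathbb T}|G|^2|\sigma_a'|^q\,dm.$$

*Proof.* The measures $dm_N=|e_N'|^2dA_q$ are rotation invariant probability measures converging weakly to $m$, and
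$$[Ge_N']_{q,a}^2=\int|G|^2|\sigma_a'|^q\,dm_N.$$
For $|a|\le R<1$, equicontinuity gives uniform convergence. By subharmonicity, $\int|\sigma_a'|^qdm_N\le\int|\sigma_a'|^qdm\le1$. This gives $\|e_N\|_q=1$. By (4.2), it also shows that the values with $|a|>R$ are uniformly small when $R$ is close to $1$. ∎

### 4.2. Realizing one measure

Let $\mathcal A$ be the set of functions holomorphic near $\overline{\mathbb D}$ and vanishing at $0,1,-1$. Let $\mathcal L$ be the set of $1$-Lipschitz functions $F:\mathbb C\to\mathbb C$ with $|F|\le1$. For $\psi\in H(\mathbb D)$, write
$$E_\psi(F)=[(F\circ\psi)\psi']_q.$$

**Proposition 6.** *Let $\mu$ be a finite positive measure with compact support in $r\mathbb D$, and let $\varepsilon>0$. There is $\psi\in\mathcal A$ with $\|\psi\|_\infty<r$ and*
$$\big|E_\psi(F)-\|F\|_{L^2(\mu)}\big|\le\varepsilon\qquad(F\in\mathcal L).$$

*Proof.* The functions $|F|^2$ are $2$-Lipschitz, so we may assume that $\mu=\sum_{j=1}^kc_j\delta_{w_j}$ with $|w_j|<r$. Let $0<\eta<1$. Below, constants in $O(\eta)$ depend only on the mass of $\mu$.

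Take $\nu_j$ from Lemma 3, with supports $K_j$, and the corresponding functions $u_{j,\rho}$ from Lemma 4. The sets $K_j$ have disjoint neighborhoods. Therefore, for $\rho$ close to $1$, the function $P=\sum_jw_ju_{j,\rho}$ satisfies
$$\|P\|_q<\eta,\quad \|P\|_\infty<\max_j|w_j|+\eta,\quad |P|<\eta\text{ at }0,\pm1,\quad |P-w_j|<\eta\text{ on }K_j.$$
The last inequality persists on $e^{i\theta}K_j$ for $|\theta|<\theta_0$, for some $\theta_0>0$. Choose a Fejér kernel $\kappa$ with mass less than $\eta$ outside $|\theta|<\theta_0$. By the Fejér–Riesz theorem, there is a polynomial $B$ with
$$|B|^2=\sum_jc_j\,\kappa*\nu_j\quad\text{on }\mathbb T.$$

The measure $\tilde\nu_j=(\kappa*\nu_j)\,dm$ is an average of rotations of $\nu_j$, each of which satisfies (4.1). Separating small and large rotations gives, for all $a$ and all $F\in\mathcal L$,
$$\int\big||F\circ P|^2-|F(w_j)|^2\big|\,|\sigma_a'|^q\,d\tilde\nu_j\le3\eta(1+\eta).$$
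Moreover, $\int|\sigma_a'|^qd\tilde\nu_j$ is at most $1+\eta$, and equals $1$ at $a=0$. Hence
$$\sup_a\int_{\mathbb T}|F\circ P|^2|B|^2|\sigma_a'|^q\,dm=\|F\|_{L^2(\mu)}^2+O(\eta).$$
By Lemma 5, for all large $N$,
$$[(F\circ P)Be_N']_q^2=\|F\|_{L^2(\mu)}^2+O(\eta)\qquad(F\in\mathcal L).\tag{4.3}$$

Let $\ell$ be the polynomial of degree at most two agreeing with $P+Be_N$ at $0,\pm1$. Put $\psi=P+Be_N-\ell\in\mathcal A$. Since $\|e_N\|_\infty\to0$, for large $N$ we have
$$\|\psi-P\|_\infty=O(\eta),\qquad[\psi'-Be_N']_q\le\|P\|_q+\|B'e_N-\ell'\|_\infty=O(\eta).$$
Taking $F=1$ in (4.3) gives $[Be_N']_q=O(1)$. Therefore
$$E_\psi(F)=[(F\circ P)Be_N']_q+O(\eta).$$
Together with (4.3), this proves the proposition when $\eta$ is small. ∎

### 4.3. Joining two blocks

**Lemma 7.** *Let $u,v\in\mathcal A$ satisfy $\|u\|_\infty,\|v\|_\infty<r$. There are $\chi_t\in\mathcal A$ such that, as $t\to1$, we have $\chi_t\to u$ in $H(\mathbb D)$, $\|\chi_t\|_\infty<r$ eventually, and*
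$$E_{\chi_t}(F)\to\max\{E_u(F),E_v(F)\}\quad\text{uniformly for }F\in\mathcal L.$$

*Proof.* Put $\tau_t(z)=(z-t)/(1-tz)$, $v_t=v\circ\tau_t$, and
$$\chi_t=u+v_t-v(-t)(1-z^2)\in\mathcal A.$$
Let $U_t=\{z\in\mathbb D:|1-z|>\sqrt{1-t}\}$ and $V_t=\mathbb D\setminus U_t$. On $U_t$,
$$|1+\tau_t(z)|=\frac{(1-t)|1+z|}{|1-tz|}\le4\sqrt{1-t}.$$
Since $v(-1)=u(1)=0$, all of the quantities
$$|v(-t)|,\quad\sup_{U_t}|v_t|,\quad\int_{U_t}|v_t'|^2dA,\quad\sup_{V_t}|u|,\quad\int_{V_t}|u'|^2dA$$
tend to zero. This proves the first two assertions.

Since $\|v_t'\|_{L^2(dA)}=\|v'\|_{L^2(dA)}$, it also gives
$$(F\circ\chi_t)\chi_t'=\mathbf 1_{U_t}(F\circ u)u'+\mathbf 1_{V_t}(F\circ v_t)v_t'+o(1)$$
in $L^2(dA)$, uniformly in $F$. The two main terms have disjoint supports, and removing either indicator changes the corresponding term by $o(1)$ in $L^2(dA)$. Hence, uniformly in $a$ and $F$,
$$[(F\circ\chi_t)\chi_t']_{q,a}^2=[(F\circ u)u']_{q,a}^2+[(F\circ v)v']_{q,\tau_t(a)}^2+o(1).$$
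For each $a$, either $a$ or $\tau_t(a)$ lies within $4\sqrt{1-t}$ of $\mathbb T$. So the smaller of the two terms on the right is uniformly $o(1)$. Take the supremum over $a$. ∎

### 4.4. Completion of the proof

Restrict the members of $\mathcal M$ to the discs $|w|\le1-1/n$. For each $n$, choose a countable weakly dense subset of these restrictions. Enumerate all the chosen measures as $(\omega_j)_{j\ge1}$, repeating each infinitely often. Then
$$\|f\|_{\mathcal M}=\sup_j\|f'\|_{L^2(\omega_j)}.$$

Choose $r_j\uparrow1$ with $\operatorname{supp}\omega_j\subset r_j\mathbb D$. There are constants $C_j\ge1$ with the following property: if $\|f\|_{\mathcal M}\le1$, then $f'/C_j$ agrees on $r_j\overline{\mathbb D}$ with a member of $\mathcal L$. This follows from nondegeneracy and Cauchy's estimates, after composing with the nearest point projection onto $r_j\overline{\mathbb D}$.

Put $\theta_j=1-2^{-j}$ and $\varphi_0=0$. Fix a complete metric for $H(\mathbb D)$ and a closed ball $\mathcal U_0$ about $0$ on which $|\chi'(0)|\le1/2$. We construct $\varphi_j\in\mathcal A$ with $\|\varphi_j\|_\infty<r_j$, and closed balls $\mathcal U_j\subseteq\mathcal U_{j-1}$ centered at $\varphi_j$, of positive radius at most $2^{-j}$. We require, for all $F\in\mathcal L$,
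$$\Big|E_{\varphi_j}(F)-\max\big\{E_{\varphi_{j-1}}(F),\ \theta_{j-1}\|F\|_{L^2(\omega_j)}\big\}\Big|\le\frac{2^{-j}}{C_j},\tag{4.4}$$
$$E_\chi(F)\ge E_{\varphi_j}(F)-2^{-j}\qquad(\chi\in\mathcal U_j).\tag{4.5}$$

To obtain (4.4), apply Proposition 6 to $\theta_{j-1}^2\omega_j$, and join the resulting function to $u=\varphi_{j-1}$ by Lemma 7. We can arrange that $\varphi_j$ lies in the interior of $\mathcal U_{j-1}$.

For (4.5), choose $R<1$ with $\|\mathbf 1_{\{|z|>R\}}\varphi_j'\|_{L^2(dA)}<2^{-j-1}$. As $\chi\to\varphi_j$ in $H(\mathbb D)$, we have $(F\circ\chi)\chi'\to(F\circ\varphi_j)\varphi_j'$ uniformly for $|z|\le R$ and $F\in\mathcal L$. So a sufficiently small ball works.

Let $\varphi=\lim\varphi_j$, which lies in every $\mathcal U_j$. Since $|\varphi|\le1$ and $\varphi(0)=0$, it is a self-map of $\mathbb D$. Also $|\varphi'(0)|\le1/2$.

*Upper bound.* If $\|f\|_{\mathcal M}\le1$, then (4.4) gives
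$$\|f\circ\varphi_j\|_q\le\max\{\|f\circ\varphi_{j-1}\|_q,\theta_{j-1}\}+2^{-j}.$$
By induction, $\|f\circ\varphi_j\|_q\le\theta_j$. Lower semicontinuity gives $\|f\circ\varphi\|_q\le1$.

*Lower bound.* Let $f\in H(\mathbb D)$, and let $\omega$ be a member of the sequence. Choose $\zeta\in C_c^\infty(\mathbb D)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\operatorname{supp}\omega$. Then $F=c\,\zeta f'\in\mathcal L$ for some $c>0$. For each of the infinitely many $j$ with $\omega_j=\omega$, (4.4) and (4.5) give
$$c\|f\circ\varphi\|_q\ge E_\varphi(F)\ge c\,\theta_{j-1}\|f'\|_{L^2(\omega)}-2^{1-j}.$$
Let $j\to\infty$ and take the supremum over $\omega$. This proves Theorem B. ∎

## 5. Proof of Corollary C

In each case we apply Theorem B to a family with $\|z\|_{\mathcal M}<\infty$, so that $\varphi\in Q_q$.

**1.** Take $\mathcal M=\{A_q\}$. Then $C_\varphi$ factors through the Hilbert space $D_q$, so it is weakly compact. It is not compact, because $\|e_N\|_q=\|e_N\circ\varphi\|_q=1$ while $e_N\to0$ uniformly.

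**2.** Take $\mathcal M=\{A_2,\lambda\}$, where $\lambda$ is the measure on $[0,1)$ given by
$$d\lambda(x)=\frac{1-x}{\log(e/(1-x))}\,dx.$$
The measures $n^2x^{2n-2}(1-x)\,dx$ have bounded mass and concentrate at $1$. Also $\|z^n\|_{D_2}\to0$. Thus $\|\varphi^n\|_q=\|z^n\|_{\mathcal M}\to0$, which gives $(\mathrm P_q)$ and hence $(\mathrm M_q)$. However, $g=\log\frac1{1-z}$ belongs to $Q_q$ and $\int|g'|^2d\lambda=\infty$.

**3.** Take $\mathcal M=\{A_2,\lambda_1,\lambda_2,\dots\}$, where $\lambda_j$ is the restriction of $\lambda$ to $j\le\log\frac e{1-x}\le2j$. As before, $(\mathrm P_q)$ and $(\mathrm M_q)$ hold. Since $\int(1-x)^{-2}d\lambda_j=\log2$ and $Q_q\subset\mathcal B$, the operator is bounded.

Define $f_n$ by $f_n'=z^n/(1-z)$. Then $\|f_n\|_q\le\|g\|_q$ and $\|f_n\|_{D_q}\to0$. Letting $j\to\infty$ gives $\|f_n\circ\varphi\|_q^2\ge\log2$. By Lemma 1, $C_\varphi$ is not weakly compact.

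**4.** Take $\mathcal M=\{A_s\}$ with $q<s<1$. The inclusion $D_q\subset D_s$ is compact, while $\|\varphi^n\|_q^2\simeq n^{1-s}$.

**5.** Take $\mathcal M=\{(1-|\sigma_b|^2)^p\,dA:b\in\mathbb D\}$. ∎

## 6. Proof of Theorem D

Call a finitely supported sequence $d_I\ge0$ a *packing* if $\sum_{I\subseteq J}d_I\le|J|^p$ for all $J$. We use two results of Hu and Zhou, valid for $0<p\le1$.

First, by [HZ, Lemma 2.1],
$$\operatorname{Cap}_p(h)=\sup\Big\{\sum_Id_Ih(I):d\text{ a packing}\Big\}.\tag{6.1}$$

Second, for each packing $d$, [HZ, §3.2] constructs a random analytic function $f$, depending on finitely many signs, with $f(0)=0$ and
$$\|f\|_p\lesssim1,\qquad\|f\|_{D_p}^2\lesssim\sum_Id_I,\qquad\mathbb E|f'|^2\gtrsim d_I|I|^{-p-2}\ \text{ on }T_I.\tag{6.2}$$
The middle estimate is implicit there: $f'$ is the weighted Bergman projection of a function whose squared $L^2(A_p)$ norm is a constant times $\sum d_I$. If $d$ is supported on arcs with $|I|\le\delta$, then $|f'(z)|\le C_R\delta^{(p+1)/2}$ for $|z|\le R<1$ [HZ, §5.1].

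The next identity is a dyadic form of the duality between Carleson measures and Choquet integrals; compare [DX]. The case $p=1$ is in [CJL].

**Lemma 8.** *If $0<p\le1$ and $h^*(\xi)=\sup_{I\ni\xi}h(I)$, then*
$$\operatorname{Cap}_p(h)=\int_0^\infty\mathcal H^p\{h^*>t\}\,dt.$$

*Proof.* Let $(\lambda_J)$ be admissible for $\operatorname{Cap}_p(h)$, and put $\Lambda_J=\sum_{J'\supseteq J}\lambda_{J'}$. The arcs $J$ with $\Lambda_J-\lambda_J\le t<\Lambda_J$ cover $\{h^*>t\}$. Integrating in $t$ bounds the right side by $\sum\lambda_J|J|^p$.

Conversely, fix $\gamma>1$. For $k\in\mathbb Z$, choose a dyadic cover $\mathcal C_k$ of $\{h^*>\gamma^k\}$ of cost at most $\gamma\mathcal H^p\{h^*>\gamma^k\}$. We may assume that every $I$ with $h(I)>\gamma^k$ lies in a member of $\mathcal C_k$. Indeed, since $p\le1$, replacing subarcs that cover a maximal such $I$ by $I$ itself does not increase the cost.

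Then $\lambda=\sum_k(\gamma^{k+1}-\gamma^k)\mathbf 1_{\mathcal C_k}$ is admissible, and its cost is at most $\gamma^2$ times the integral. Let $\gamma\downarrow1$. ∎

We have $\|f\circ\varphi\|_q^2=\sup_a\int|f'|^2d\mu_a$, and
$$\int|f'|^2d\mu_a\le\sum_Ih_a(I)\,|I|^{p+2}\sup_{T_I}|f'|^2.\tag{6.3}$$

**(a)** The upper bound follows from (6.3), (2.2) and (6.1). For the lower bound, integrate the last inequality of (6.2) against $\mu_a$ and use (6.1). Lemma 8 gives the stated form.

**(b)** Put $h_a^\delta=h_a\mathbf 1_{\{|I|\le\delta\}}$. By Lemma 8, the limit in (b) is $\beta=\lim_{\delta\to0}\sup_a\operatorname{Cap}_p(h_a^\delta)$.

The dilation $R_\rho f=f(\rho\,\cdot)$ is a compact contraction on $Q_p$. Apply (6.3) to $f-R_\rho f$, where $\|f\|_p\le1$. The arcs with $|I|\le\delta$ contribute $O(\operatorname{Cap}_p(h_a^\delta))$. The finitely many other arcs contribute $o(1)$ as $\rho\to1$, uniformly in $f$ and $a$, because $\mu_a(\mathbb D)\le\|\varphi\|_q^2$. Thus $\|C_\varphi\|_e^2\lesssim\beta$.

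Conversely, (6.1) and (6.2), applied with $\delta=1/n$, give a sequence $f_n\to0$ in $H(\mathbb D)$ with $\|f_n\|_p\lesssim1$ and $\|f_n\circ\varphi\|_q^2\gtrsim\beta$. Given a compact operator $K$, pass to a subsequence for which $Kf_n$ converges in $Q_q$ to some $g$. Test $C_\varphi-K$ on $f_n-f_k$ and let $k\to\infty$. Lower semicontinuity gives
$$C\|C_\varphi-K\|\ge\|f_n\circ\varphi\|_q-\|Kf_n-g\|_q.$$
Letting $n\to\infty$ proves the lower bound.

**(c)** By Lemma 8, the integral in (c) equals $\operatorname{Cap}_p((h_a-L)_+)$. From (6.3), (2.2) and (6.1),
$$\|f\circ\varphi\|_q^2\lesssim L\|f\|_{D_p}^2+\sup_a\operatorname{Cap}_p((h_a-L)_+)\,\|f\|_p^2.$$
Lemma 1 gives sufficiency.

Conversely, apply (2.3) to the functions in (6.2) and take expectations. For every packing $d$ and every $a$,
$$\sum_Id_Ih_a(I)\le CL\sum_Id_I+C\varepsilon.$$
The restriction of a packing to $\{I:h_a(I)>CL\}$ is again a packing. Hence $\operatorname{Cap}_p((h_a-CL)_+)\le C\varepsilon$, which proves necessity.

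**(d)** Put $\theta=(1-p)/(1-s)\in(0,1)$ and $\Lambda=\|C_\varphi\|_{Q_s\to Q_s}^2$. Fix $a$ and let $\psi=\sigma_{\varphi(a)}\circ\varphi\circ\sigma_a$. Then $\psi(0)=0$ and $\|C_\psi\|_{Q_s\to Q_s}^2=\Lambda$. For $x\in\{s,p,1\}$, define
$$k_x(I)=|I|^{-x-2}\int_{\psi^{-1}(T_I)}|\psi'|^2\,dA_x.$$
Littlewood's inequality $\sum_{\psi(z)=w}\log(1/|z|)\le\log(1/|w|)$ gives $k_1\lesssim1$. By Hölder's inequality, $k_p\le k_s^\theta k_1^{1-\theta}\lesssim k_s^\theta$.

Part (a) gives $\mathcal H^s\{k_s^*>t\}\lesssim\Lambda/t$. Since $\mathcal H^p\le\mathcal H^s\le1$, Lemma 8 yields
$$\operatorname{Cap}_p(k_p)\lesssim\int_0^\infty\min(1,\Lambda t^{-1/\theta})\,dt\lesssim\Lambda^\theta.$$
By (6.3) for $\psi$, together with (2.2) and (6.1),
$$[(f\circ\varphi)']_{p,a}^2=\|(f\circ\sigma_{\varphi(a)})\circ\psi\|_{D_p}^2\lesssim\Lambda^\theta\|f\|_p^2.$$
Take the supremum over $a$.

For $\varphi=z^n/2$ and $0<x<1$, one has $\|C_\varphi\|_{Q_x\to Q_x}\simeq\|z^n\|_x\simeq n^{(1-x)/2}$. Thus the exponent cannot be lowered. ∎
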